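\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[numbers]{natbib}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\DeclareMathOperator*{\avg}{avg}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}

\title{The Complexity of Information Design with Framing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In information design with framing, a sender chooses the receiver's prior belief from a given set and then sends him a signal. D\"utting et al.\ introduced this model, ruled out an FPTAS for optimizing the framing alone, proposed a quasi-polynomial-time scheme for optimizing framing and signaling jointly, and asked for the exact complexity of the joint problem. We prove that the framing-only problem has no nontrivial approximation: with $k$ signals, it is NP-hard to distinguish optimal utility $1$ from $k^{-1+\gamma}$ for every $\gamma>0$, while the ratio $1/k$ is easy to achieve. We answer the open question by proving that the joint problem is $\ER$-complete, even when every belief can be induced. When the inducible beliefs form an arbitrary polytope and obedience may be violated by $\eps$, the best polynomial-time approximation ratio is exactly $\eps$ unless P${}={}$NP, so the proposed scheme needs a further hypothesis. For polytopes whose inequalities can be satisfied with a constant margin, we give a polynomial-time approximation scheme. Its exponent is nearly optimal under the Clique Hypothesis.
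\end{abstract}

\section{Introduction}

Bayesian persuasion \citep{KG11} studies a sender who influences a receiver by committing to a way of revealing information. The receiver's prior is given, and the wording of a message plays no role. Experiments going back to Tversky and Kahneman \citep{TK81} show that wording does change decisions. D\"utting, Hossain, Lin, Paes Leme, Ravindranath, Xu and Zuo \citep{DHL} bring this effect into the model. Their sender picks a \emph{framing}, which determines the receiver's prior, and the receiver then processes signals by Bayes' rule.

For example, a hotel may choose both the description on its website and a rule for when to advertise a discount. The description shapes what guests expect of the rooms in general, and a discount carries information about a particular room. If the discount rule is fixed, the hotel faces a \emph{framing-only} problem. If it controls both, it faces a \emph{joint} problem. Language models can be used to estimate which beliefs descriptions induce \citep{DHL}. The question in this paper is whether a sender who knows the set $B$ of inducible beliefs can find a good strategy.

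Two main computational results are given in \citep{DHL}. Their Theorem~1 says that the framing-only problem has no additive FPTAS unless P${}={}$NP, which leaves open a PTAS. Their Theorem~4 states a QPTAS for the joint problem with approximate obedience and convex $B$. The exact complexity of the joint problem is posed as an open question. We bring the first result to its optimal form, correct and accelerate the second, and answer the question.

\subsection{Summary of Our Contributions}

\textbf{Framing-Only Optimization:} With signal set $\Ss$, it is NP-hard to distinguish optimal utility $1$ from optimal utility at most $|\Ss|^{-1+\gamma}$ (Theorem~\ref{thm:only}). Thus no constant additive error below $1$ is achievable, and the trivial ratio $1/|\Ss|$ is essentially the best. Three actions already exclude every constant ratio. With two actions the best ratio is exactly $1/2$ (Theorem~\ref{thm:few}).

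\textbf{Exact Joint Optimization:} The joint problem is complete for the existential theory of the reals, even when $B$ is the whole simplex (Theorem~\ref{thm:etr}). The framing-only problem is in NP. So, for exact optimization, the joint problem is the harder of the two unless $\mathrm{NP}=\ER$.

\textbf{Approximate Joint Optimization:} If obedience may be violated by $\eps$, an $\eps$ fraction of the optimum is trivial to obtain. When $B$ is a general polytope, any larger constant fraction is NP-hard, even with two actions (Theorem~\ref{thm:general}). In particular, \citep[Theorem~4]{DHL} cannot hold for all convex $B$ unless P${}={}$NP.

Now suppose that $B$ is given by $L$ inequalities that some belief satisfies with a constant margin. With $n$ states and $m$ actions, we find an $\eps$-obedient strategy within $\delta$ of the optimum in time
\[
\min\{n,1/\delta\}^{O(\log(m+L)/\eps^2)}\cdot\poly(\text{input size})
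\]
(Theorem~\ref{thm:ptas}). For $\delta=0$ this is a quasi-polynomial bound of the form in \citep{DHL}. For fixed $\eps,\delta>0$ it is polynomial, with exponent $O(\log(1/\delta)/\eps^2)$. Theorem~\ref{thm:time} shows that this exponent is nearly optimal under the Clique Hypothesis, and that polynomial time is impossible for $\delta=0$ unless FPT${}={}$W[1].

\subsection{Related Work}

\textbf{Algorithmic information design.} For a fixed receiver prior, the model is persuasion with heterogeneous priors \citep{AC16}, and an optimal scheme solves a linear program as in \citep{DX16}. We know of no complexity results for choosing the prior beyond \citep{DHL}. Their hardness proof starts from Bayesian Stackelberg games \citep{CS06}. Such games are hard to approximate within a factor almost linear in the number of types (see \citep{GHWX}), but the reduction in \citep{DHL} uses large penalties, and normalizing them leaves only an inverse-polynomial gap. Our reductions use no such penalties. The related mixture selection problem is studied in \citep{CCD15}.

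\textbf{Sampling and its limits.} The scheme of \citep{DHL} uses sparsification by sampling \citep{Alt94,LMM03}, and ours starts from their argument. A general framework for such schemes appears in \citep{BCCF}. Golowich \citep{Gol26} uses a Hadamard-type construction to obtain the dependence $\eps^{-2}$ in lower bounds for Nash equilibria and free games, under exponential-time hypotheses. Our Theorem~\ref{thm:time} also uses Hadamard matrices, but starts from exact $k$-Clique. It borrows low-degree extensions from \citep{BFLS}, and the position-by-position use of error-correcting codes from parameterized inapproximability \citep{KLM19}. None of our results assumes the Exponential Time Hypothesis, whose refutation is reported in \citep{Note26}.

\textbf{Nonconvex optimization.} Optimizing a sum of ratios is known to be NP-hard \citep{FJ01}. Our proof of Theorem~\ref{thm:etr} shows that it is $\ER$-hard, already for affine ratios and linear constraints. Theorem~\ref{thm:general} is related to the hardness of maximizing a norm over a polytope \citep{Bri02}. Its proof imposes Label Cover constraints as linear equations, as in \citep{GRSW}, and uses the calculation behind the leftover hash lemma \citep{ILL89}.

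\section{Model: Information Design with Framing}\label{sec:model}

\paragraph{States, Actions and Framing.} We use the continuous model of \citep{DHL}. There are $n\ge2$ states $\Omega$ and $m\ge2$ actions $\A$. The sender (she) and the receiver (he) have utilities $u,v:\A\times\Omega\to[0,1]$. The state is drawn from $\mu_0\in\Delta(\Omega)$. As in \citep{DHL}, $\mu_0$ has full support and every action is \emph{strictly inducible}, meaning that it is the unique best response to some belief. All our hard instances satisfy both conditions.

A framing is identified with the prior $\mu\in B$ that it induces. The set $B$ is a nonempty polytope, written without loss of generality as
\[
B=\{\mu\in\Delta(\Omega):G\mu\le0\},\qquad G\in[-1,1]^{L\times\Omega}.
\]
All data are rational and explicit, and $|\I|$ is the encoding length of an instance.

\paragraph{The Sender's Problems.} Given a scheme $\pi:\Omega\to\Delta(\Ss)$ and a signal $s$, the receiver takes an action $a_s$ maximizing $\sum_\omega\mu(\omega)\pi(s|\omega)v(a,\omega)$, with ties broken for the sender. She obtains $\sum_{\omega,s}\mu_0(\omega)\pi(s|\omega)u(a_s,\omega)$. In the \emph{framing-only problem}, $\pi$ is given and she chooses $\mu\in B$. In the \emph{joint problem} she chooses both. Signals may then be taken to be recommendations \citep[Observation~1]{DHL}, which gives the program
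\begin{align}
\max_{\mu\in B,\ \pi:\Omega\to\Delta(\A)}\quad&\sum_{\omega,a}\mu_0(\omega)\pi(a|\omega)u(a,\omega)\label{eq:obj}\\
\text{s.t.}\quad&\sum_\omega\mu(\omega)\pi(a|\omega)\,[v(a,\omega)-v(a',\omega)]\ge0\qquad\forall a,a'\in\A.\label{eq:obey}
\end{align}
We write $\OPT$ for the optimal value of whichever problem is under discussion.

\begin{definition}[Approximate Solutions]
A strategy $(\mu,\pi)$ with $\mu\in B$ is \emph{$\eps$-obedient} if every left side in \eqref{eq:obey} is at least $-\eps$. It is an \emph{$(\eps,\delta)$-solution} if, in addition, its utility \eqref{eq:obj} is at least $\OPT-\delta$.
\end{definition}

\paragraph{Complexity Notions.} The class $\ER\supseteq\mathrm{NP}$ consists of the problems that reduce in polynomial time to deciding an existential sentence over the reals. By the \emph{Clique Hypothesis} we mean that there is $c_0>0$ such that, for all sufficiently large fixed $k$, no algorithm decides $k$-Clique on $N$-vertex graphs in time $O(N^{c_0k})$. It is used only in Theorem~\ref{thm:time}(a).

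\section{Framing-Only Optimization}\label{sec:only}

For each signal $s$ and action $a$, a linear program tests whether some $\mu\in B$ makes $a$ a best response to $s$. Choosing the feasible pair that is most valuable to the sender gives utility at least $\OPT/|\Ss|$. This simple algorithm cannot be substantially improved.

\begin{theorem}[Optimal inapproximability]\label{thm:only}
For every $\gamma\in(0,1)$, it is NP-hard to distinguish framing-only instances with $\OPT=1$ from those with $\OPT\le|\Ss|^{-1+\gamma}$. This holds even if $B=\Delta(\Omega)$, the sender's utility is $\{0,1\}$-valued and state-independent, and $\pi(s|\omega)>0$ for all $s,\omega$.
\end{theorem}

\begin{proof}[Proof Sketch]
Each vertex of a graph gets an action that the sender likes. Further actions, which we call \emph{guards}, confine it to a narrow cone of posteriors. No cone can contain the posteriors of two signals, and two cones can be used together only if their vertices are adjacent. The sender's utility therefore counts the vertices of a clique. The proof is in Appendix~\ref{app:only}.
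\end{proof}

This construction uses many actions. The next theorem, proved in Appendix~\ref{app:few}, shows how few are needed.

\begin{theorem}[Few actions]\label{thm:few}
Consider the framing-only problem with $B=\Delta(\Omega)$, and fix $\gamma\in(0,1/4)$.
\begin{enumerate}[(a)]
\item With three actions, it is NP-hard to distinguish $\OPT\ge1-\gamma$ from $\OPT\le\gamma$.
\item With two actions, it is NP-hard to distinguish $\OPT\ge1-\gamma$ from $\OPT\le\frac12+\gamma$, and utility $\OPT/2$ can be achieved in polynomial time.
\end{enumerate}
\end{theorem}

\section{Framing-Signaling Joint Optimization}\label{sec:joint}

\subsection{Computing the Exact Optimum}

The decision version of the framing-only problem is in NP: guess an action for every signal and solve a linear program. The joint problem has no such certificate unless $\mathrm{NP}=\ER$.

\begin{theorem}[$\ER$-completeness]\label{thm:etr}
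Deciding whether a joint instance has $\OPT\ge\theta$, for a given rational $\theta$, is $\ER$-complete. This holds even if $B=\Delta(\Omega)$ and $\mu_0$ is uniform.
\end{theorem}

\begin{proof}[Proof Sketch]
In the variables $x(a,\omega)=\mu(\omega)\pi(a|\omega)$, all constraints are linear and the objective is a sum of ratios. So every nonlinear equation has to be encoded in the single inequality $\OPT\ge\theta$. We exhibit a signed sum of ten reciprocals of affine functions that is nonnegative on a square and vanishes there exactly on a parabola. A sum of copies of it vanishes exactly at the solutions of a quadratic system. The proof is in Appendix~\ref{app:etr}.
\end{proof}

\subsection{Approximation over a General Belief Space}

Take any $\mu\in B$. In each state, recommend the sender's best action with probability $\eps$ and the receiver's best action otherwise. This strategy is $\eps$-obedient and has utility at least $\eps\cdot\OPT$. In general nothing better is possible.

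\begin{theorem}[Hardness for constrained belief space]\label{thm:general}
Fix $\eps\in[0,1)$ and $0<\gamma<(1-\eps)/2$. It is NP-hard to distinguish joint instances with $\OPT\ge1-\gamma$ from those in which every $\eps$-obedient strategy has utility at most $\eps+\gamma$. This holds even if there are two actions, the sender's utility is state-independent, and all beliefs in $B$ have full support.
\end{theorem}

The proof is in Appendix~\ref{app:general}. Theorem~4 of \citep{DHL} asserts that an $(\eps,0)$-solution can be found in time $n^{O(\log m/\eps^2)}$ for every convex $B$. For $m=2$ this would imply P${}={}$NP. The gap in their proof is that an empirical distribution sampled from an optimal prior need not lie in $B$, or near $B$ in $\ell_1$ distance. Their argument is valid for $B=\Delta(\Omega)$.

\subsection{Approximation over a Belief Space with a Margin}

\begin{definition}[Margin]
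The description $G$ of $B$ has \emph{margin} $\sigma\in(0,1]$ if some $\mu^\circ\in\Delta(\Omega)$ satisfies $G\mu^\circ\le-\sigma$ in every row. The whole simplex, with $L=0$, has margin $1$.
\end{definition}

For example, the margin is constant if $B$ consists of all beliefs under which the expectations of some $[0,1]$-valued statistics are within a fixed positive tolerance of their values under a baseline belief.

\begin{theorem}[PTAS for constrained belief space]\label{thm:ptas}
Suppose that $B$ is given with margin $\sigma$, and let $M=m+L$. For all $\eps\in(0,1]$ and $\delta\in[0,\frac12]$, an $(\eps,\delta)$-solution can be computed in time
\[
\min\{n,1/\delta\}^{O(\log M/(\sigma\eps)^2)}\cdot\poly(|\I|).
\]
For $\delta>0$ this is at most $|\I|^{O(\log(1/\delta)/(\sigma\eps)^2)}$.
\end{theorem}

The idea is that a sparse receiver prior constrains the scheme in only a few states. States with small true probability can then cost the sender little, so we need not enumerate them.

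\begin{proof}
Put $\beta=\sigma\eps/4$ and $k=\lceil6\ln M/\beta^2\rceil$. In the variables $x(a,\omega)=\mu(\omega)\pi(a|\omega)$, obedience and membership in $B$ are at most $M^2$ conditions $\varphi(x)\le0$, where each $\varphi$ is linear with coefficients in $[-1,1]$. Let $H$ consist of the $\min\{n,\lceil k/\delta\rceil\}$ states of largest true probability, with $H=\Omega$ if $\delta=0$. Every $\omega\notin H$ has $\mu_0(\omega)\le\delta/k$.

We use the following case of Hoeffding's inequality twice. A sum of at most $k$ independent variables in $[-1/k,1/k]$ exceeds its mean by more than $\beta$ with probability at most $e^{-k\beta^2/2}\le M^{-3}$.

\emph{Step 1: enumerate on $H$.} For every $p\in\{0,\frac1k,\dots,1\}^H$ with $p(H)\le1$, solve the following linear program. Its variables are $\pi(\cdot|\omega)\in\Delta(\A)$ for $\omega\in H$, and $x(a,\omega)\ge0$ for $\omega\notin H$, the latter with total mass $1-p(H)$. On $H$, set $x(a,\omega)=p(\omega)\pi(a|\omega)$. Require $\varphi(x)\le\beta$ for all $\varphi$, and maximize the part of \eqref{eq:obj} that comes from $H$. Keep the best solution over all $p$.

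Let $(\mu^*,\pi^*)$ be optimal, and let $\hat\mu$ be the empirical distribution of $k$ samples from $\mu^*$. By a union bound, for some outcome the pair $(\hat\mu,\pi^*)$ satisfies $\varphi\le\beta$ for all $\varphi$. It is then feasible for $p=\hat\mu|_H$. So the solution we keep earns at least as much on $H$ as $\pi^*$ does.

\emph{Step 2: sparsify outside $H$.} Draw $k(1-p(H))$ independent pairs $(a,\omega)$ with $\omega\notin H$, with probabilities proportional to $x$. Replace $x$ outside $H$ by a mass of $1/k$ for each draw. With probability at least $1-1/M$, all conditions $\varphi(x)\le2\beta$ hold. The method of conditional expectations, applied to the exponential moments in Hoeffding's bound \citep{Rag88}, finds such an outcome deterministically.

Let $\mu(\omega)=\sum_ax(a,\omega)$. For $\omega\notin H$, set $\pi(a|\omega)=x(a,\omega)/\mu(\omega)$ if $\mu(\omega)>0$, and recommend the sender's best action otherwise. The first case occurs in at most $k$ states, of total true probability at most $\delta$. Hence $\pi$ has utility at least $\OPT-\delta$.

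\emph{Step 3: return to $B$.} Find $\mu^\circ$ by linear programming, and output $\pi$ with the prior $\mu'=(1-\frac\eps2)\mu+\frac\eps2\mu^\circ$. Then $G\mu'\le2\beta-\sigma\eps/2=0$. Obedience is violated by at most $2\beta+\eps/2\le\eps$, and the utility is unchanged.

There are $\binom{|H|+k}{k}\le\min\{n+1,\ e(2+1/\delta)\}^k$ vectors $p$, which gives the running time.
\end{proof}

\begin{theorem}[The running time is nearly optimal]\label{thm:time}\leavevmode
\begin{enumerate}[(a)]
\item Assume the Clique Hypothesis and fix $\gamma\in(0,1)$. For all sufficiently small rational $\eps>0$ and all rational $\delta\in(0,\eps^2]$, no algorithm computes an $(\eps,\delta)$-solution in time $O(|\I|^{\log(1/\delta)/\eps^{2-\gamma}})$, even with two actions and margin $1$.
\item Assume $\mathrm{FPT}\ne\mathrm{W[1]}$. There is $\eps_0>0$ such that no algorithm computes an $(\eps_0,\delta)$-solution in time $f(\delta)\poly(|\I|)$ with $f$ computable, even with two actions and margin $1$.
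\item Under the assumption of (b), no polynomial-time algorithm computes an $(\eps_0,0)$-solution, even if $B=\Delta(\Omega)$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:time}. In the instances for (b), $B$ contains a point mass. So the assumption in a footnote of \citep{DHL}, that $B$ contains some empirical distribution, does not restore their Theorem~4 unless FPT${}={}$W[1].

\section{Discussion}

The contrast drawn in \citep{DHL} between a hard framing-only problem and an easier joint problem holds in a strong form when the belief space has a margin and obedience is approximate. The first problem is then inapproximable, while the second has a PTAS. The contrast disappears for general belief spaces, and it is reversed for exact optimization.

Some quantitative questions remain. Theorem~\ref{thm:time}(a) loses a factor $\eps^{-\gamma}$ in the exponent, requires $\delta\le\eps^2$, and does not address the dependence on $\sigma$. Theorem~\ref{thm:ptas} also gives no polynomial bound for belief spaces with exponentially many facets, such as total variation balls.

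\appendix

\section{Omitted Proofs in Section~\ref{sec:only}}

Auxiliary notation is local to each subsection. In reductions with exact best responses we allow receiver utilities outside $[0,1]$, since a common positive affine rescaling changes no best response.

\subsection{Proof of Theorem~\ref{thm:only}}\label{app:only}

For every $\alpha\in(0,\frac12)$, it is NP-hard to distinguish $N$-vertex graphs $\Gamma$ with clique number $\mathrm{cl}(\Gamma)\ge N^{1-\alpha}$ from those with $\mathrm{cl}(\Gamma)\le N^\alpha$ \citep{Has99,Zuc07}. We construct an instance with $k$ signals and
\[
\OPT=\min\{\mathrm{cl}(\Gamma),k\}/k.
\]
The theorem follows with $k=\lceil N^{1-\alpha}\rceil$ and $\alpha/(1-\alpha)\le\gamma$.

Let $V=V_1\cup\dots\cup V_k$ consist of $k$ copies of the vertex set. Join two vertices if they lie in different copies and their originals are adjacent. This graph has clique number $\min\{\mathrm{cl}(\Gamma),k\}$.

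\paragraph{The instance.} Let $\Omega=V\sqcup[k]$ and $\Ss=[k]$, with $\mu_0$ uniform. Put $r_{ii}=4$, and $r_{ij}=1$ for $i\ne j$. Set $\pi(i|z)=1/k$ for $z\in V$ and $\pi(i|j)=r_{ij}/(k+3)$ for $j\in[k]$. Every signal has true probability $1/k$. The unnormalized posterior after signal $i$ is the nonzero vector $y^i$ given by
\[
y^i(z)=\mu(z)/k,\qquad y^i(j)=r_{ij}\,\mu(j)/(k+3).
\]
For $z\in V_i$, let $\K_z$ be the cone of vectors $y\ge0$ that satisfy
\begin{align*}
\tfrac23r_{ij}y(z)-y(j)\le0,\qquad y(j)-\tfrac32r_{ij}y(z)&\le0&&\text{for } j\in[k],\\
y(z')-2y(z)&\le0&&\text{for $z'$ adjacent to $z$},\\
y(z')-\tfrac12y(z)&\le0&&\text{for all other } z'\in V\setminus\{z\}.
\end{align*}
We specify the receiver's utilities as linear functions of $y$. For $z\in V_i$ there is an action $a_z$ with payoff $y(i)+y(z)$. For every displayed inequality $g\cdot y\le0$ of $\K_z$, there is a guard action with payoff $y(i)+y(z)+\frac15g\cdot y$. The sender gets $1$ from the actions $a_z$ and $0$ from guards.

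\paragraph{Upper bound.} If $a_z$ is a best response to signal $i$, then comparison with its guards gives $y^i\in\K_z$. In particular $\mu(z)>0$. Two signals $i\ne i'$ cannot both lead to $a_z$. Indeed, $y^i(z)=y^{i'}(z)$ and $y^i(i)=4y^{i'}(i)$, whereas $y(i)/y(z)$ is positive and varies by a factor of at most $9/4$ on $\K_z\setminus\{0\}$. If $a_z$ and $a_{z'}$ are both taken and $z\ne z'$ are not adjacent, then $\mu(z')\le\mu(z)/2\le\mu(z')/4$, which is impossible. So the signals that pay the sender correspond to distinct vertices of a clique.

\paragraph{Lower bound.} Let $Q$ be a clique. Choose $\mu$ so that, up to a common factor, $y^i$ is the indicator of $Q$ on $V$ and $y^i(j)=r_{ij}$. Let $z\in Q\cap V_i$. At $y^i$, action $a_z$ pays $5$, and its guards pay less because all displayed inequalities of $\K_z$ are strict. Every other $a_{z'}$ pays at most $4$. Its guards pay at most $4+\frac45$, because $g\cdot y^i\le4$ for every displayed form $g$. So $a_z$ is the unique best response to signal $i$, and the utility is at least $|Q|/k$.

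Taking $Q=\{z\}$ shows that every $a_z$ is strictly inducible. Finally, delete duplicate guards, and then delete the guards that are not strictly inducible, which linear programming identifies. Once duplicates are gone, beliefs with a unique best response are dense. Hence the deletions leave the receiver's optimal payoff unchanged at every belief, and with it the set of beliefs at which each $a_z$ is optimal.\qed

\subsection{Proof of Theorem~\ref{thm:few}}\label{app:few}

Guruswami and Raghavendra \citep{GR09} prove that the following two problems are NP-hard for every small constant $\alpha>0$. The first is to distinguish rational linear systems in which a $1-\alpha$ fraction of the equations can be satisfied from those in which at most an $\alpha$ fraction can. The second is to distinguish labeled points of the hypercube on which some halfspace has agreement at least $1-\alpha$ from those on which every halfspace has agreement at most $\frac12+\alpha$.

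\paragraph{Three actions.} Take integer equations $A_sx=b_s$, indexed by $s\in\Ss=[k]$, of which at most $\nu$ can be satisfied simultaneously, with $\nu$ attained. By repeating equations we may assume that $k$ is large. By Cramer's rule we can write down a simplex, with vertices $x^0,\dots,x^d$ of polynomial bit length, that contains an optimal solution. We can also write down an integer $K\ge2$ exceeding the absolute value of every minor of $[A\,|\,b]$. Put $r_s(x)=K^{-s}(A_sx-b_s)$, and choose $C>\max_{s,j}|r_s(x^j)|$.

The states are $0,\dots,d$ and $*$. Let $\pi(s|j)$ be proportional to $C+r_s(x^j)$, and let $\pi(\cdot|*)$ be uniform. Put $\mu_0(*)=1-1/k$ and spread the rest uniformly. Write
\[
P_s=\sum_j\mu(j)\pi(s|j),\qquad Q=\mu(*)/k.
\]
The first action pays the receiver $1$ in states $0,\dots,d$ and $0$ in state $*$. The second does the reverse. The third pays $(1+\eta)/2$ everywhere, with $\eta\in(0,1)$ chosen below. All three are strictly inducible. The sender gets $1$ from the third action and $0$ from the others. The third action is optimal after $s$ exactly when $|P_s-Q|\le\eta(P_s+Q)$.

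For nonempty $I\subseteq\Ss$, the number $\min_\mu\max_{s\in I}|P_s-Q|$ is the value of a linear program of polynomial size. It is therefore $0$ or at least $2^{-\poly}$, uniformly in $I$. Choose $\eta$ below this bound.

An optimal solution is a convex combination of the $x^j$. So some $\mu$ has $P_s=Q$ on $\nu$ signals, and $\OPT\ge(\nu-1)/k$.

Conversely, suppose that the third action is taken on a nonempty set $I$ of signals. By the choice of $\eta$, some belief has $P_s=Q$ for all $s\in I$. This belief is not concentrated on $*$. Hence there are a convex combination $x$ of the $x^j$ and a number $t$ with $r_s(x)=t$ for all $s\in I$. If $t=0$, then $|I|\le\nu$. If $t\ne0$, the rows $(A_s,b_s)$ with $s\in I$ are linearly independent. Otherwise Cramer's rule would give a nontrivial dependency with integer coefficients $|c_s|\le K-1$, and then $\sum_sc_sK^s=0$, which is impossible. So the rows $A_s$ with $s\in I$ have rank at least $|I|-1$, and $\nu\ge|I|-1$. In both cases $\OPT\le(\nu+2)/k$, which proves (a).

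\paragraph{Two actions.} For each action $a$, some state makes $a$ strictly better than the other action. The point mass on that state makes $a$ a best response after every signal, and gives utility at least $\E_{\mu_0}u(a,\omega)$. These two bounds sum to at least $\OPT$, which gives the algorithm.

For hardness, take points $p_s\in\{\pm1\}^d$ with labels $y_s\in\{\pm1\}$, indexed by $s\in\Ss$. We may assume that both labels occur. Set $p_s(0)=0$. By linear programming bounds, we can write down an integer $W$ of polynomial bit length with the following property. For any set of examples on which a halfspace is correct, some affine $f$, with coefficients of $\ell_1$ norm at most $W$, has $y_sf(p_s)\ge1$ on that set. Let $\eta=1/(4W)$.

The actions are $\pm1$. In each state, one action pays the receiver $1$ and the other pays $0$.
\begin{itemize}
\item In state $(j,b)$, for $0\le j\le d$ and $b=\pm1$, he prefers $b$. Here $\pi(s|j,b)$ is proportional to $2+p_s(j)-b\eta y_s$, and the sender gets $0$.
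\item In state $\omega_b$, for $b=\pm1$, he prefers $-b$. Here $\pi$ is uniform on $\{s:y_s=b\}$, and the sender gets $1$ from action $b$ and $0$ otherwise.
\end{itemize}
Let $\mu_0(\omega_b)$ be $1-\alpha$ times the fraction of examples with label $b$, and spread the rest uniformly. The sender's utility is $1-\alpha$ times the fraction of signals $s$ that lead to action $y_s$.

After absorbing the normalizing constants of $\pi$, a belief is a nonzero vector of weights $z\ge0$, up to scale. The receiver's advantage of $y_s$ over $-y_s$ after signal $s$ is
\[
y_sf(p_s)-\eta Z-z(\omega_{y_s}),\quad\text{where } f(p)=\sum_{j,b}z(j,b)\,b\,(2+p(j)),\quad Z=\sum_{j,b}z(j,b).
\]
Every affine $f$ with coefficient norm at most $W$ arises with $Z\le2W$. So in the first case of the hardness statement, $\OPT\ge(1-\alpha)^2$. In the second case, consider the signals with nonnegative advantage. If $Z>0$, they all have $y_sf(p_s)>0$. If $Z=0$, they all have the same label. Either way one halfspace is correct on all of them, so $\OPT\le\frac12+\alpha$.\qed

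\section{Omitted Proofs in Section~\ref{sec:joint}}

\subsection{Proof of Theorem~\ref{thm:etr}}\label{app:etr}

Membership in $\ER$ is immediate from \eqref{eq:obj}--\eqref{eq:obey}. Hardness rests on the following function.

\begin{lemma}[A parabola from reciprocals]\label{lem:gadget}
There is a function $\Phi(x,y)=\sum_{i=1}^{10}c_i/(\alpha_i+\beta_ix+\gamma_iy)$ with integer parameters $\alpha_i,\beta_i\ge1$, $\gamma_i\ge0$ and $\sum_i|c_i|=72$, such that on $[0,32]^2$ we have $\Phi\ge0$, with equality exactly when $y=x^2$.
\end{lemma}

\begin{proof}
For a large integer constant $K$, put $z=x+K$ and $w=y+2Kx+K^2$, and let
\begin{align*}
\Phi={}&\frac{16}{w-3+2z}+\frac{16}{w-3-2z}-\frac1{w+3+4z}-\frac1{w+3-4z}-\frac3{w-1}-\frac{27}{w-9}\\
&+\frac1{z-3}-\frac1{z+3}-\frac3{z-1}+\frac3{z+1}.
\end{align*}
This has the required form. Put $q=w-z^2=y-x^2$ and $D=(w-1)(w-9)$. Adding the terms in consecutive pairs gives
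\[
\Phi=\frac{32(w-3)}{D+4q}-\frac{2(w+3)}{D+16q}-\frac{30w-54}{D}+\frac6{w-9-q}-\frac6{w-1-q}.
\]
Regard this as a function of $q$ for fixed $w$. At $q=0$,
\begin{align*}
D\,\Phi&=32(w-3)-2(w+3)-(30w-54)+48=0,\\
D^2\,\partial_q\Phi&=-128(w-3)+32(w+3)+6\big[(w-1)^2-(w-9)^2\big]=0.
\end{align*}
Moreover,
\[
\partial_q^2\Phi=\frac{1024(w-3)}{(D+4q)^3}-\frac{1024(w+3)}{(D+16q)^3}+\frac{12}{(w-9-q)^3}-\frac{12}{(w-1-q)^3}=\frac{288}{w^4}+O(w^{-5})
\]
as $w\to\infty$, uniformly for $|q|\le1024$. On $[0,32]^2$ we have $|q|\le1024$ and $w\ge K^2$. So for large $K$, the function is strictly convex in $q$ and attains its minimum value $0$ at $q=0$.
\end{proof}

\begin{lemma}\label{lem:ratios}
The following problem is $\ER$-hard. The input is a rational polyhedral cone $\K\subseteq\R^{d+1}_{\ge0}$, whose inequalities include $\zeta_0/4\le\zeta_j\le16\zeta_0$ for all $j$, and a function
\[
\Psi(\zeta)=W+\sum_{i=1}^r\frac{c_i}{1+\lambda_i(\zeta)}.
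\]
Here $W>0$ and $c_i\ne0$ are rational, and the $\lambda_i$ are nonzero linear forms with nonnegative rational coefficients. The question is whether $\Psi(\zeta)\le0$ for some $\zeta\in\K$.
\end{lemma}

\begin{proof}
It is $\ER$-complete to decide whether equations of the forms $x=1$, $x+y=z$ and $xy=1$ have a common solution with all variables in $[\frac12,2]$ \citep{AAM22}. Replace $xy=1$ by $(x+y)^2-x^2-y^2=2$, with new variables for the sum and the three squares. The question becomes whether a polytope $P\subseteq[\frac14,16]^d$ contains a point with $\zeta_j=\zeta_i^2$ for all $(i,j)$ in a given list $E$.

Let $\K$ be the homogenization of $P$, with homogenizing coordinate $\zeta_0$. Define
\[
g(s)=1+\frac4{s+1}-\frac9{s+2}=\frac{(s-1)^2}{(s+1)(s+2)},\qquad
\Psi(\zeta)=Wg(\zeta_0)+\sum_{(i,j)\in E}\Phi(\zeta_i,\zeta_j),
\]
where $W=12(72|E|+1)$. Dividing each denominator by its constant term puts $\Psi$ in the required form. If $\zeta_0\ge2$, then $g(\zeta_0)\ge\frac1{12}$ and $|\Phi|\le72$, so $\Psi\ge1$. If $\zeta_0\le2$, then Lemma~\ref{lem:gadget} applies. In that case $\Psi\le0$ exactly when $\zeta_0=1$ and all the listed equations hold.
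\end{proof}

We now turn an input of Lemma~\ref{lem:ratios} into a joint instance with $B=\Delta(\Omega)$ and uniform $\mu_0$.

\paragraph{The receiver.} The \emph{main states} are $o,z_0,\dots,z_d,w_1,\dots,w_r$. Writing $e_\omega$ for unit vectors, define two cones of vectors on the main states:
\[
\K_a=\Big\{t\Big(e_o+\sum_ie_{w_i}\Big):t\ge0\Big\},\qquad
\K_b=\Big\{\sum_j\zeta_je_{z_j}+\sum_i\lambda_i(\zeta)e_{w_i}:\zeta\in\K\Big\}.
\]
Describe them by lists $\mathcal G_a$ and $\mathcal G_b$ of inequalities $g\cdot y\le0$, and include $g=0$ in both lists. The actions are $a$, $b$, and guards $(a,g)$ for $g\in\mathcal G_a$ and $(b,g)$ for $g\in\mathcal G_b$. On the main states, their payoff vectors are respectively
\[
e_o,\qquad e_{z_0},\qquad e_o+\eta g,\qquad e_{z_0}+\eta g.
\]
Choose $\eta>0$ so that every $g$ in either list has $\eta g\cdot y\le y(o)$ on $\K_a$ and $\eta g\cdot y\le y(z_0)$ on $\K_b$. Polynomial bit length suffices because $\zeta_j\le16\zeta_0$. Then $a$ is a best response on $\K_a$, and $b$ is a best response on $\K_b$.

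Add a \emph{private state} $\omega_c$ for every action $c$. At $\omega_a$, action $a$ pays $2$, action $b$ pays $0$, and guards pay $1$. The state $\omega_b$ is symmetric. At the private state of a guard, that guard pays $1$ and all other actions pay $0$. Every action is now strictly inducible.

\paragraph{The sender.} Guards pay her $0$. Actions $a$ and $b$ pay her $\frac12$, except that
\[
u(a,\omega_a)=u(b,\omega_b)=0,\qquad u(a,w_i)=\tfrac12-\tau c_i,\qquad\text{where }\tau=\frac1{8\sum_i|c_i|}.
\]
The \emph{surplus} of a state is her expected utility in that state minus $\frac12$. We show that an obedient strategy with total surplus at least $\tau W$ exists if and only if $\Psi(\zeta)\le0$ for some $\zeta\in\K$. This proves the theorem with $\theta=\frac12+\tau W/n$. Write $x_c(\omega)=\mu(\omega)\pi(c|\omega)$.

\paragraph{The ``if'' direction.} Let $x_a\in\K_a$ and $x_b\in\K_b$ be given by $t=1$ and by $\zeta$, scaled by a common factor so that $\mu=x_a+x_b$ is a distribution. This determines $\pi$ on the support of $\mu$, which includes every $w_i$. Elsewhere, recommend whichever of $a,b$ pays $\frac12$. The strategy is obedient, and its total surplus is
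\[
-\tau\sum_i\frac{c_i}{1+\lambda_i(\zeta)}=\tau(W-\Psi(\zeta))\ge\tau W.
\]

\paragraph{The ``only if'' direction.} Only the states $w_i$ can have positive surplus, and their positive surpluses sum to at most $\frac18$. Since the total is positive, every state has surplus above $-\frac18$. It follows that $a$ or $b$ has positive probability in every state, and that $\pi(b|\omega_a)>\frac34$ and $\pi(a|\omega_b)>\frac34$.

Obedience of $a$ against the guard $(a,0)$ gives $x_a(\omega_b)\le x_a(\omega_a)$, so $3\mu(\omega_b)\le\mu(\omega_a)$. Symmetrically, $3\mu(\omega_a)\le\mu(\omega_b)$. Hence $\mu(\omega_a)=\mu(\omega_b)=0$.

Obedience of $a$ and $b$ against their own guards now shows that the restrictions of $x_a$ and $x_b$ to the main states lie in $\K_a$ and $\K_b$. Let $t$ and $\zeta$ be their parameters. If both were zero, obedience against every guard would force $x_a$ and $x_b$ to vanish on the guards' private states too. Then only guards would be recommended on the support of $\mu$, a contradiction. Since each $\lambda_i$ is positive on $\K\setminus\{0\}$, we conclude that $t+\lambda_i(\zeta)>0$ for all $i$.

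Guards pay the sender $0$, so her expected utility at $w_i$ is at most its value conditional on recommending $a$ or $b$. Therefore
\[
\tau W\le-\tau\sum_i\frac{c_it}{t+\lambda_i(\zeta)}.
\]
This forces $t>0$, and then it says that $\Psi(\zeta/t)\le0$.\qed

\subsection{Proof of Theorem~\ref{thm:general}}\label{app:general}

Fix an integer $R\ge5/\gamma$ and let $\rho=1/R$. A Label Cover instance consists of a biregular bipartite graph $(X,Y,E)$, alphabets $\Sigma_X,\Sigma_Y$, and a map $p_e:\Sigma_X\to\Sigma_Y$ for each edge. A labeling satisfies $e=(x,y)$ if $p_e$ maps the label of $x$ to the label of $y$. For suitable constant alphabets, it is NP-hard to distinguish satisfiable instances from those in which at most a $\rho^3$ fraction of the edges can be satisfied \citep{ALMSS,Raz98}.

\paragraph{The instance.} Let $Q$ be the polytope of families $q=(q_x)_{x\in X}$, with $q_x\in\Delta(\Sigma_X)$, such that for each $y$ the image distribution $p_e(q_x)$ is the same for all edges $e=(x,y)$. Call this distribution $q_y$. Let $\mathcal H$ be the set of all functions $\Sigma_X\to[R]$, which has constant size. Put $\Lambda=X\times\mathcal H\times[R]$, let $\nu$ be uniform on $\Lambda$, and define
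\[
\nu_q(x,h,b)=\frac{q_x(h^{-1}(b))}{|X||\mathcal H|}.
\]
The states are $\Lambda$ and one more state $\omega_+$, with
\[
\mu_0=\rho e_{\omega_+}+(1-\rho)\nu,\qquad B=\{\rho e_{\omega_+}+\rho\nu+(1-2\rho)\nu_q:q\in Q\}.
\]
Every coordinate of $q$ is a fixed multiple of a coordinate of $\nu_q$, so inequalities for $B$ can be written in polynomial time. If $Q$ is empty, the Label Cover instance is unsatisfiable. We then let $B=\{\mu_0\}$, and the last paragraph of the proof applies with $\nu$ in place of $\nu_q$.

Action $1$ pays the receiver $1$ at $\omega_+$ and $0$ on $\Lambda$. Action $0$ does the reverse. The sender gets $u(a,\omega)=a$.

\paragraph{Satisfiable instances.} A satisfying labeling gives $q\in Q$ consisting of point masses, so $\nu_q$ is supported on a $\rho$ fraction of $\Lambda$. Recommend $0$ on this support and $1$ elsewhere. Recommendation $1$ carries receiver mass $\rho$ at $\omega_+$ and at most $\rho$ on $\Lambda$. The strategy is therefore obedient, and its utility is at least $1-\rho$.

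\paragraph{Instances of value at most $\rho^3$.} Let $q\in Q$. Give each $x$ a most likely label under $q_x$, and draw the label of $y$ from $q_y$. An edge at $x$ is satisfied with probability at least $\|q_x\|_\infty$. Hence $\E_x\|q_x\|_2^2\le\E_x\|q_x\|_\infty\le\rho^3$. For uniform $h$, the variable $q_x(h^{-1}(b))$ has mean $1/R$ and variance at most $\|q_x\|_2^2/R$. By Cauchy--Schwarz,
\[
\|\nu_q-\nu\|_1=\sum_{b}\E_{x,h}\big|q_x(h^{-1}(b))-1/R\big|\le R\sqrt{\rho^3/R}=\rho.
\]

Let $\psi=\pi(1|\cdot)$ on $\Lambda$. The $\eps$-obedience of action $1$ gives $(1-2\rho)\,\nu_q\cdot\psi\le\eps+\rho$. So $\nu_q\cdot\psi\le\eps+3\rho$ and $\nu\cdot\psi\le\eps+4\rho$. The utility is at most $\eps+5\rho\le\eps+\gamma$.\qed

\subsection{Proof of Theorem~\ref{thm:time}}\label{app:time}

We first reduce Clique to finding a sparse belief that approximately satisfies a linear system.

\begin{lemma}[Sparse beliefs]\label{lem:sparse}
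Let $d\ge2$ be a power of two, let $p$ be a power of four that is sufficiently large in terms of $d$, and let $r\ge1$. Put
\[
t=p^{(d+1)/2},\qquad\kappa=p^{-8},\qquad k=r(p/d)^d,\qquad R=(2tp+1)^r.
\]
From an $N$-vertex graph one can construct an integer $s$, a set $\Lambda$ of size $sR$, and a list of matrices with columns indexed by $\Lambda$ and entries in $[-1,1]$, with the following properties.
\begin{enumerate}[(i)]
\item If the graph has a $k$-clique, then $G\mu\le0$ for some listed $G$ and some $\mu\in\Delta(\Lambda)$ of support size $s$.
\item Suppose that some listed $G$, some $\mu\in\Delta(\Lambda)$ and some $\psi\in[0,1]^\Lambda$ satisfy
\[
G\mu\le\kappa/t,\qquad\|\psi\|_1\le(1+\kappa)s,\qquad\psi\cdot\mu\ge1-\kappa.
\]
Then the graph has a $k$-clique.
\end{enumerate}
The construction takes time $O(N^{p^3})$, where the implied constant depends computably on $d,p,r$.
\end{lemma}

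\begin{proof}
\emph{Two codes.} Greedily assign to each vertex $v$ a word $e(v)\in\{\pm1\}^\ell$, with $\ell=O(\log N)$ and pairwise Hamming distances at least $\ell/4$.

The second code $\mathcal C\subseteq\{\pm1\}^K$, with $K=t^2=p^{d+1}$, encodes $k_0=(p/d)^d$ signs. Let $F$ be the field of size $p$, and let $F_0\subseteq F$ have size $p/d$. View a message as a function $F_0^d\to\{0,1\}$, with the sign $+1$ read as $1$. Extend it to a polynomial on $F^d$ with individual degrees below $p/d$. Write each value $\alpha\in F$ of the polynomial as $p$ signs, with $+1$ only in place $\alpha$. Every message sign $i$ is a coordinate of the codeword, which we also call $i$. The total degree is at most $p-2$, so the value at a point is determined by the values at the other points of any line through it.

\emph{States and linear forms.} Let $H$ be a $K\times K$ Hadamard matrix. There is one listed matrix for each choice of diagonal sign matrices $S_1,\dots,S_r$ of size $K$. Given this choice, $O_\rho=HS_\rho/t$ is orthogonal with entries $\pm1/t$.

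The states are triples $(z,c,y)$ with $z\in[\ell]$, $c\in[K]$, and $y\in[-1,1]^r$ a vector of multiples of $1/(tp)$. States with the same $(z,c)$ form a \emph{group}, so there are $s=\ell K$ groups of size $R$. For each \emph{position} $z\in[\ell]$ and \emph{layer} $\rho\in[r]$, define vectors in $\R^K$, linear in $\mu$, by
\[
m_z(c)=s\sum_y\mu(z,c,y),\qquad Y_{z\rho}(c)=s\sum_y\mu(z,c,y)\,y_\rho,\qquad\beta_{z\rho}=p\,O_\rho^\top Y_{z\rho}.
\]
Also put
\[
\Delta_{z\rho}=\max_w\Big(w\cdot\beta_{z\rho}-\max_{b\in\mathcal C}w\cdot b\Big)\ge0,
\]
where $w$ ranges over the vectors in $\{0,\pm1\}^K$ with at most $p^2$ nonzero entries. The $k$ members of the clique will be indexed by \emph{slots} $(\rho,i)\in[r]\times[k_0]$. For a tolerance $\eta$, consider the conditions
\begin{align}
\avg_z\big\|t^{-1}H^\top(m_z-\mathbf 1)\big\|_\infty&\le\eta,\label{c1}\\
p^{-2}-\sum_{z,c,y}\mu(z,c,y)\,y_\rho^2&\le\eta,\label{c2}\\
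\avg_z\Delta_{z\rho}&\le\eta,\label{c3}\\
\avg_z\big(w_z\beta_{z\rho}(i)+w'_z\beta_{z\rho'}(i')\big)-\max_{v\sim v'}\frac{w\cdot e(v)+w'\cdot e(v')}{\ell}&\le\eta.\label{c4}
\end{align}
Conditions \eqref{c2} and \eqref{c3} are imposed for every layer. Condition \eqref{c4} is imposed for all distinct slots $(\rho,i),(\rho',i')$ and all $w,w'\in\{\pm1\}^\ell$. Its maximum is over ordered pairs of adjacent vertices, and we may assume that an edge exists.

Expand \eqref{c1} and \eqref{c3} into affine inequalities by choosing one term of the maximum for each $z$. The system then has at most $k^2N^{O(p^2\log K)}$ inequalities, which gives the time bound. Set $\eta=\kappa$, move it to the left, and homogenize using $\sum\mu=1$. All coefficients are at most $2p^3t$ in absolute value, and $G$ is obtained by dividing by this number. Thus $G\mu\le0$ is equivalent to the conditions with $\eta=\kappa$, and $G\mu\le\kappa/t$ implies them with $\eta=3p^3\kappa$.

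\emph{Proof of (i).} Let $(v_{\rho i})$ be a clique, and let $b_{z\rho}\in\mathcal C$ encode the message $(e(v_{\rho i})_z)_{i\in[k_0]}$. In group $(z,c)$, put mass $1/s$ on the vector $y$ whose entry $y_\rho$ is $(O_\rho b_{z\rho})(c)/p$, clipped to $[-1,1]$.

For random $S_\rho$, Hoeffding's inequality shows that clipping occurs at a given $(z,\rho)$ with probability at most $2Ke^{-p^2/2}$. Choose each $S_\rho$ so that it occurs for at most this fraction of the positions. The left side of \eqref{c1} is zero. Where there is no clipping, $\beta_{z\rho}=b_{z\rho}$ and $\avg_cY_{z\rho}(c)^2=p^{-2}$. Such positions contribute at most zero to \eqref{c2}--\eqref{c4}, where in \eqref{c4} we compare with the edge $v_{\rho i}v_{\rho'i'}$. Any other position contributes at most $2p^3t$ before averaging. So each left side is at most $8p^3tKe^{-p^2/2}$, which is below $\kappa$ for large $p$.

\emph{Proof of (ii).} Conditions \eqref{c1}--\eqref{c4} hold with $\eta=3p^3\kappa\ge\kappa$. We proceed in four steps.

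First, $\mu$ is close to a belief with one state in each group. Since $H/t$ is orthogonal, \eqref{c1} gives $\avg_{z,c}|m_z(c)-1|\le\eta$. So $\mu$ is within $\ell_1$ distance $\eta$ of a belief $\mu'$ in which every group has mass $1/s$. Let $T$ be the sum over the groups of the largest entry of $\mu'$. At most one entry in each group exceeds $1/(2s)$, and its excess is at most half of the entry. Hence
\[
1-2\eta\le\psi\cdot\mu'\le\frac{\|\psi\|_1}{2s}+\sum_{\omega}\Big(\mu'(\omega)-\frac1{2s}\Big)_+\le\frac{1+\eta}2+\frac T2,
\]
and $T\ge1-5\eta$. Moving each group's mass to its largest entry gives a belief $\bar\mu$ with $\|\mu-\bar\mu\|_1\le11\eta$.

Second, few entries of $\beta$ are much smaller than $1$ in absolute value. Fix a layer and drop it from the notation. Let $\bar Y$ be the value of $Y$ at $\bar\mu$. Then $|\bar Y|\le1$ and $\avg|Y-\bar Y|\le11\eta$, and \eqref{c2} gives $\avg\bar Y^2\ge p^{-2}-12\eta$. Put $Q_z=\avg_c\min\{Y_z(c)^2,1\}$. Since $\min\{x^2,1\}$ is $2$-Lipschitz,
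\[
\avg_zQ_z\ge p^{-2}-34\eta.
\]
Put $f_z(j)=(1-|\beta_z(j)|)_+$ and $D_z=\avg_jf_z(j)$. We claim that $p^2Q_z\le1-D_z+p^2\Delta_z$. If $\Delta_z>1$, this holds because $Q_z,D_z\le1$. Otherwise $|\beta_z(j)|\le1+\Delta_z$ gives $\beta_z(j)^2\le1-f_z(j)+3\Delta_z$, and orthogonality gives $p^2Q_z\le\avg_j\beta_z(j)^2$. This proves the claim, and averaging it gives $\avg_zD_z\le35p^2\eta$.

Third, this bound passes to \emph{every} message coordinate $i$. Fix $z$. At least $p^{d-1}$ lines pass through the point of $F^d$ that carries $i$, and they are otherwise disjoint. So for one of them, the set $J$ of coordinates at its other points has $\sum_{j\in J}f_z(j)\le KD_z/p^{d-1}=p^2D_z$. Let $w_j$ be the sign of $\beta_z(j)$ for $j\in J$, with zero given the sign $+1$. The coordinates in $J$ determine coordinate $i$ of a codeword. We can therefore choose $w_i=\pm1$ so that no codeword agrees with $w$ on all of $J\cup\{i\}$. Set $w=0$ elsewhere. As $|J|+1\le p^2$, the definition of $\Delta_z$ gives
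\[
\sum_{j\in J}|\beta_z(j)|+w_i\beta_z(i)\le|J|-1+\Delta_z.
\]
Hence $f_z(i)\le p^2D_z+\Delta_z$, and so $\avg_z|\beta_z(i)|\ge1-36p^4\eta$.

Fourth, assign to slot $(\rho,i)$ the word of signs of $(\beta_{z\rho}(i))_{z\in[\ell]}$. Apply \eqref{c4} to the words $w,w'$ of two distinct slots. It gives adjacent vertices $v,v'$ with
\[
\frac{w\cdot e(v)+w'\cdot e(v')}{\ell}\ge2-73p^4\eta=2-\frac{219}{p}>\frac74.
\]
So $w$ and $w'$ are at Hamming distance less than $\ell/8$ from $e(v)$ and $e(v')$ respectively. Such a vertex is unique, so it depends only on the slot. The $k$ vertices obtained are pairwise adjacent.
\end{proof}

\paragraph{Two-action instances.} Suppose that $4\eps\le\kappa/t$ and $3\delta R\le\kappa$. For each listed $G$, build an instance on $\Omega=\Lambda\cup\{\omega_*,\omega_+\}$ with
\[
B=\{\mu:\ G(\mu|_\Lambda)\le\mu(\omega_*),\ \ \mu(\omega_+)\le\mu(\omega_*)\}.
\]
The point mass on $\omega_*$ witnesses margin $1$. The prior $\mu_0$ has mass $\frac13$ on each new state, and the remaining $\frac13$ is uniform on $\Lambda$. Action $1$ pays the receiver $\frac14$ at $\omega_+$ and $0$ elsewhere. Action $0$ pays him $0$ at $\omega_+$ and $1$ elsewhere. The sender gets $u(a,\omega)=a$.

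If there is a $k$-clique, take the matrix and belief from (i). Recommend $0$ on the support of the belief and $1$ elsewhere. This satisfies \eqref{eq:obey}, so $\OPT\ge1-\frac1{3R}$.

Conversely, let an $\eps$-obedient strategy have utility at least $1-\frac1{3R}-\delta$. Put $\psi=\pi(0|\cdot)$ on $\Lambda$. Then $\|\psi\|_1\le(1+3\delta R)s\le(1+\kappa)s$ and $\pi(1|\omega_*)\ge1-\frac1R-3\delta\ge\frac34$. The $\eps$-obedience of action $1$ gives
\[
\tfrac34\mu(\omega_*)+\sum_{\omega\in\Lambda}\mu(\omega)(1-\psi(\omega))\le\eps+\tfrac14\mu(\omega_*).
\]
So $\mu(\omega_*)\le2\eps$, the sum is at most $\eps$, and $\mu(\Lambda)\ge1-4\eps\ge\frac12$. The conditional belief $\mu'$ on $\Lambda$ has $G\mu'\le4\eps$ and $\psi\cdot\mu'\ge1-2\eps$. By (ii) there is a $k$-clique. Thus $(\eps,\delta)$-solutions of these instances decide $k$-Clique.

\paragraph{Part (a).} Fix a power of two $d>40/\gamma$. Let $p$ be the largest power of four with $4\eps\le\kappa/t=p^{-(d+17)/2}$, and let
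\[
r=\Big\lfloor\frac{\log(1/\delta)}{\log(1/\eps)}\Big\rfloor-1\ \ge\ \frac{\log(1/\delta)}{3\log(1/\eps)}.
\]
Then $R\le\eps^{-r}$ and $\delta\le\eps^{r+1}$, so $3\delta R\le\kappa$. An algorithm with exponent $\alpha=\log(1/\delta)/\eps^{2-\gamma}$ would decide $k$-Clique in time $O(N^{p^3\alpha})$. But
\[
\frac{p^3\alpha}{k}\le3d^d\log(1/\eps)\,p^{3-d}\eps^{\gamma-2}=O_d\big(\eps^{\gamma-40/(d+17)}\log(1/\eps)\big).
\]
As $\eps\to0$, this tends to $0$ and $k\to\infty$, uniformly in $\delta$. For small $\eps$ this contradicts the Clique Hypothesis.

\paragraph{Part (b).} Fix $d=2$ and an admissible $p$, and put $\eps_0=\kappa/(22t)$. By adding vertices adjacent to all others, we may assume that the clique size is a multiple $r(p/2)^2$ of $(p/2)^2$. Take $\delta=\kappa/(3R)$. The exponent $p^3$ is now an absolute constant. So the stated running time would make Clique, which is W[1]-complete, fixed-parameter tractable.

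\paragraph{Part (c).} Keep these parameters, and write $\eps=\eps_0$. Given a listed $G$, add a zero row to it. The actions are $a$, $b$, and one guard for each row $g$. The states are $\Lambda$ and a private state $\omega_c$ for every action $c$, with $\mu_0$ uniform and $B=\Delta(\Omega)$. The table lists the pairs $(u,v)$.
\begin{center}
\begin{tabular}{lcccc}
\toprule
&$\omega\in\Lambda$&$\omega_a$&$\omega_b$&$\omega_{g'}$\\
\midrule
$a$&$(1-\eps/s,\ \frac12)$&$(0,1)$&$(1,0)$&$(0,\frac12)$\\[2pt]
$b$&$(1,0)$&$(1,0)$&$(0,1)$&$(1,0)$\\[2pt]
guard $g$&$(0,\ \frac{1+g(\omega)}2)$&$(0,\frac12)$&$(0,\frac12)$&$(0,\ \frac{1+\mathbf 1[g=g']}2)$\\
\bottomrule
\end{tabular}
\end{center}
Every action is uniquely optimal at its private state. If there is a $k$-clique, use the matrix and belief from (i). Recommend $a$ on the support of the belief, and an action with $u=1$ elsewhere. This satisfies \eqref{eq:obey}, so $\OPT\ge1-\eps/n$.

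Conversely, let an $\eps$-obedient strategy have utility at least $1-\eps/n$. The sender's shortfalls from $1$ sum to at most $\eps$ over all states. So $\psi=\pi(a|\cdot)$ on $\Lambda$ has $\|\psi\|_1\le s$. Moreover, the action-state pairs with $u=0$ have total mass at most $\eps$ under $x_c(\omega)=\mu(\omega)\pi(c|\omega)$. We apply $\eps$-obedience of $b$ against $a$, of $a$ against the zero guard, and of $a$ against guard $g$. These give, respectively,
\begin{align*}
x_b(\Omega\setminus\{\omega_b\})&\le2\eps+2x_b(\omega_b)\le4\eps,\\
x_a(\omega_b)&\le2\eps+x_a(\omega_a)\le3\eps,\\
g\cdot(x_a|_\Lambda)&\le2\eps+x_a(\omega_a)\le3\eps.
\end{align*}
Hence $x_a(\Lambda)\ge1-8\eps$ and $G(\mu|_\Lambda)\le11\eps$. The conditional belief $\mu'$ on $\Lambda$ therefore has $G\mu'\le22\eps=\kappa/t$ and $\psi\cdot\mu'\ge1-8\eps$. By (ii) there is a $k$-clique. A polynomial-time algorithm for $(\eps_0,0)$-solutions would again make Clique fixed-parameter tractable.\qed

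\end{document}
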